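\documentclass[conference]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\head}[1]{\smallskip\noindent\textbf{#1.}\ }
\newcommand{\SL}{\ensuremath{\mathsf{SL}}}
\newcommand{\SLi}{\ensuremath{\mathsf{SL}_{\mathrm{ii}}}}
\newcommand{\MSO}{\ensuremath{\mathsf{MSO}}}
\newcommand{\MSOi}{\ensuremath{\mathsf{MSO}_{\mathrm{ii}}}}
\newcommand{\QCTLi}{\ensuremath{\mathsf{QCTL}^{*}_{\mathrm{ii}}}}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\Ag}{\mathrm{Ag}}
\newcommand{\Ac}{\mathrm{Ac}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Obs}{\mathrm{Obs}}
\newcommand{\game}{\mathcal{G}}
\newcommand{\Estrat}[2]{\langle\!\langle #1\rangle\!\rangle^{#2}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\until}{\mathbin{\mathbf{U}}}
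\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\last}{\mathrm{last}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Pt}{\mathrm{Pt}}
\newcommand{\Last}{\mathrm{Last}}
\newcommand{\Step}{\mathrm{Step}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\tr}{\mathrm{T}}

\begin{document}

\title{A Short Proof of Decidability for Hierarchical\\
Strategy Logic with Imperfect Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Berthon, Maubert, Murano, Rubin
and Vardi that model checking is decidable for hierarchical instances of
Strategy Logic with imperfect information. We write the semantics of an
instance as a monadic second-order sentence about a single tree, with
quantifiers restricted to uniform labellings. We then remove the
restrictions one at a time, and conclude by Rabin's theorem.

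Two lemmas suffice. The first composes all parameters of a formula with
a renaming of the directions of the tree. The second replaces each node
variable by a labelling that depends only on depth, and is therefore
uniform for every observation. Both are proved in full. Besides Rabin's
theorem we quote only the equivalence of monadic second-order logic and
the $\mu$-calculus on trees. No result about imperfect information is
assumed.
\end{abstract}

\section{Introduction}

Strategy Logic (\SL)~\cite{MMPV14} describes multi-player games by
quantifying over strategies and binding them to players. In its
extension \SLi, due to Berthon, Maubert, Murano, Rubin and
Vardi~\cite{BMMRV17}, each quantifier carries an observation. It ranges
over the strategies that are \emph{uniform} for this observation, that
is, that act alike on plays which look alike. Model checking \SLi{}
inherits undecidability from distributed synthesis~\cite{PR90}. The main
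theorem of~\cite{BMMRV17} says that it is decidable on
\emph{hierarchical} instances, in which every quantifier observes at
least as much as those that enclose it.

The proof in~\cite{BMMRV17} reduces the problem to a quantified temporal
logic, \QCTLi, over structures whose states are tuples. It then
translates this logic into alternating tree automata, using the
narrowing operation of Kupferman and Vardi~\cite{KV99} to hide
components of states. Narrowing applies only to uniform inputs, and the
unfolding of the model is not uniform. The translation lemma
of~\cite{BMMRV17} overcomes this by building an automaton for every
subformula and every state, on trees whose directions depend on the
subformula. These automata guess paths of the model, run word automata
along them, and treat free and quantified propositions separately. Their
correctness is stated by widening the input and merging it with the
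unfolding.

We avoid this construction by arranging that there is no non-uniform
input. We work throughout in the tree $V^*$, where $V$ is the set of
positions. A node of this tree spells out a sequence of positions, so
the game is definable and need not be an input. The current play is an
input, but it can be given by writing its $i$-th position on \emph{all}
nodes of depth $i$, and this labelling is uniform for every observation.
The remaining inputs are the strategies quantified earlier, and the
hierarchy makes them uniform for the quantifier at hand.

Now let $r$ replace each position by a fixed representative of its
observation class. The uniform labellings are those of the form
$f\circ r$, and composing them with $r$ leaves them unchanged. So if the
inputs $\bar g$ are uniform, then
\[
  \exists\,\text{uniform }f.\ \theta(f,\bar g)
  \quad\text{iff}\quad
  \exists f.\ \theta(f\circ r,\bar g\circ r).
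\]
On the right, \emph{every} argument of $\theta$ is composed with $r$.
Monadic second-order logic (\MSO) is closed under this operation: write
$\theta$ in the $\mu$-calculus and rename each modality $\dia{v}$ to
$\dia{r(v)}$. Repeating the step from the inside out leaves an \MSO{}
sentence.

\head{Related work}
The closest proofs are those of~\cite{BMMRV17} and of its journal
version~\cite{BMMRV21}, which also treats a branching-time syntax and
gives exact complexity bounds. Both go through \QCTLi, first studied
in~\cite{BMM16}, and so do the extensions to knowledge~\cite{MM18} and
to pushdown arenas~\cite{MMS20}. We know of no earlier proof of the full
theorem by another route. From these works we keep the idea of attaching
observations to second-order quantifiers. Related ideas appear in
Coordination Logic~\cite{FS10} and, for asynchronous observation, in the
quantified $\mu$-calculus of~\cite{PR05}.

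The ideas behind our two lemmas are known. Lemma~\ref{lem-subst} is a
logical form of narrowing~\cite{KV99}, and it also follows from the
theorem of Courcelle and Walukiewicz on unfoldings~\cite{CW98}. We prove
it directly. The coding in Lemma~\ref{lem-pointers} adapts Thomas's
coding of paths by infinite words, used to decide chain logic with the
equal-level predicate~\cite{Tho92,STW11}. Eliminating the best-informed
component first is the classical method for
pipelines~\cite{PR90,KV01}. Our contribution is to combine these ideas:
once nodes are coded in this way, the displayed equivalence does the
work of the translation lemma of~\cite{BMMRV17}.

The two results we quote, Theorems~\ref{theo-rabin} and~\ref{theo-mu},
do not mention observations. They take the place of the standard results
on tree automata (complementation, simulation, projection and emptiness)
on which~\cite{BMMRV17} relies.

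\head{Outline}
Section~\ref{sec-SL} recalls \SLi{} and states the theorem.
Section~\ref{sec-MSO} adds uniform quantifiers to \MSO, and
Section~\ref{sec-decidable} eliminates them from hierarchical sentences.
Section~\ref{sec-mc} writes the semantics of \SLi{} as such a sentence.

\section{\SL{} with imperfect information}
\label{sec-SL}

This section recalls the definitions of~\cite{BMMRV17}.

\subsection{Notation}

We write $\epsilon$ for the empty word, $|u|$ for the length of a word
$u$, and $\last(u)$ for its last letter. The prefix order is $\preceq$
and its strict part is $\prec$. An equivalence relation $\sim$ on an
alphabet $V$ extends to $V^*$: two words are equivalent if they have the
same length and are equivalent letter by letter. A function on $V^*$ is
\emph{$\sim$-uniform} if it is constant on each $\sim$-class. If
${\sim}\subseteq{\sim'}$, then every $\sim'$-uniform function is
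$\sim$-uniform. A map $r:V\to V$ also extends letter by letter, so that
$r(\epsilon)=\epsilon$ and $r(uv)=r(u)r(v)$.

\subsection{Syntax}

An input to model checking includes pairwise disjoint finite sets $\AP$
of propositions, $\Ag$ of players, $\Var$ of strategy variables and
$\Obs$ of observation symbols.

\begin{definition}[\SLi{} syntax]
With $p\in\AP$, $x\in\Var$, $o\in\Obs$ and $a\in\Ag$, formulas are given
by
\[
 \varphi ::= p \mid \neg\varphi \mid \varphi\vee\varphi \mid \X\varphi
 \mid \varphi\until\varphi \mid \Estrat{x}{o}\varphi \mid (a,x)\varphi .
\]
\end{definition}

A formula is a \emph{sentence} if each binding $(a,x)$ lies under a
quantifier on $x$, and each temporal operator lies under a binding for
every player.

\subsection{Semantics}

\begin{definition}[Game structures]
A \emph{concurrent game structure with imperfect information} $\game$
consists of finite nonempty sets $\Ac$ of actions and $V$ of positions,
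a transition function $E:V\times\Ac^{\Ag}\to V$, a valuation
$\ell:V\to2^{\AP}$, an initial position $v_\iota$, and an equivalence
relation $\sim_o$ on $V$ for each $o\in\Obs$.
\end{definition}

\head{Plays and strategies}
A \emph{play} is a finite or infinite word over $V$ that starts with
$v_\iota$ and in which any two consecutive letters $v,v'$ satisfy
$v'=E(v,\mathbf c)$ for some $\mathbf c\in\Ac^{\Ag}$. A \emph{strategy}
is a function $V^*\to\Ac$, and an \emph{$o$-strategy} is a
$\sim_o$-uniform one. Taking all of $V^*$ as the domain is harmless.
Only the values on finite plays are ever used, and a uniform function on
finite plays extends to a uniform function on $V^*$: use a fixed action
on the classes that contain no play.

\head{Assignments and outcomes}
An \emph{assignment} $\chi$ maps each element of $\Ag\cup\Var$ to a
strategy. The \emph{$\chi$-successor} of a finite play $\rho$ is
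\[
  \rho\cdot E\bigl(\last(\rho),(\chi(a)(\rho))_{a\in\Ag}\bigr).
\]
The \emph{outcome} $\out(\chi,\rho)$ is the infinite play obtained from
$\rho$ by taking $\chi$-successors forever.

\begin{definition}[\SLi{} semantics]
\label{def-semantics}
Fix $\game$. For an assignment $\chi$ and a finite play $\rho$, Boolean
connectives have their usual meaning, and:
\begin{itemize}
\item $\chi,\rho\models p$ if $p\in\ell(\last(\rho))$;
\item $\chi,\rho\models\Estrat{x}{o}\varphi$ if
  $\chi[x\mapsto\sigma],\rho\models\varphi$ for some $o$-strategy
  $\sigma$;
\item $\chi,\rho\models(a,x)\varphi$ if
  $\chi[a\mapsto\chi(x)],\rho\models\varphi$;
\item $\chi,\rho\models\X\varphi$ if $\chi,\rho'\models\varphi$ for the
  $\chi$-successor $\rho'$ of $\rho$;
\item $\chi,\rho\models\varphi\until\psi$ if there is a finite $\rho'$
  with $\rho\preceq\rho'\preceq\out(\chi,\rho)$ such that
  $\chi,\rho'\models\psi$, and $\chi,\rho''\models\varphi$ whenever
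  $\rho\preceq\rho''\prec\rho'$.
\end{itemize}
\end{definition}

For a sentence $\Phi$ the choice of $\chi$ does not matter, and
$\game\models\Phi$ means $\chi,v_\iota\models\Phi$.

\subsection{Model checking and hierarchical instances}

An \emph{instance} is a pair $(\Phi,\game)$ with $\Phi$ a sentence.
Model checking asks whether $\game\models\Phi$.

\begin{definition}[Hierarchical instances]
An instance $(\Phi,\game)$ is \emph{hierarchical} if
${\sim_{o'}}\subseteq{\sim_o}$ whenever a quantifier $\Estrat{x'}{o'}$
occurs in $\Phi$ in the scope of a quantifier $\Estrat{x}{o}$.
\end{definition}

Quantifiers that are not nested may have incomparable observations, and
propositions need not be observable. The rest of the paper proves the
following.

\begin{theorem}[Berthon et al.~\cite{BMMRV17}]
\label{theo-main}
There is an algorithm that, given a hierarchical instance $(\Phi,\game)$
of \SLi, decides whether $\game\models\Phi$.
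\end{theorem}

\section{\MSO{} with imperfect information}
\label{sec-MSO}

Let $V$ be a finite nonempty set, which is part of the input of all
algorithms below. We view $V^*$ as a tree with root $\epsilon$.
\emph{Node variables} $y,z,s,t$ range over $V^*$. Each \emph{labelling
variable} $f$ comes with a finite nonempty set $C_f$ of values, and
ranges over the functions $V^*\to C_f$. We use the same letter for a
variable and its value.

\begin{definition}[\MSOi]
The formulas of \MSOi{} are built from the atoms
\[
  z=yv, \qquad y\preceq z, \qquad f(y)=c
  \qquad (v\in V,\ c\in C_f)
\]
by $\neg$, $\vee$, node quantifiers $\exists y$, and labelling
quantifiers $\exists^{\sim}f$. The \emph{annotation} $\sim$ is an
equivalence relation on $V$. The formula $\exists^{\sim}f.\,\theta$
holds if some $\sim$-uniform labelling $f$ satisfies $\theta$. All other
constructs have their usual meaning in $V^*$.
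\end{definition}

We use the standard abbreviations. Every labelling is uniform for
equality, and we write $\exists f$ for $\exists^{=}f$. A labelling
quantifier with any other annotation is called \emph{restricted}.
Formulas without restricted quantifiers form the logic \MSO. This is
ordinary monadic second-order logic, since a labelling is a partition of
$V^*$ into finitely many sets.

\begin{example}
\label{ex-level}
Let $|V|\geq2$, ${\sim}=V\times V$ and $C_f=\{0,1\}$. A labelling is
$\sim$-uniform when it depends only on depth. Hence
\[
  \neg\exists^{\sim}f.\ \bigl(f(y)=0\wedge f(z)=1\bigr)
\]
says that $|y|=|z|$, which \MSO{} cannot express. So free node variables
obstruct the elimination of restricted quantifiers, and we will remove
them first.
\end{example}

\section{A decidable fragment of \MSOi}
\label{sec-decidable}

\begin{definition}[Hierarchical sentences]
An \MSOi{} sentence is \emph{hierarchical} if ${\sim'}\subseteq{\sim}$
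whenever a quantifier $\exists^{\sim'}f'$ occurs in the scope of a
quantifier $\exists^{\sim}f$. There is no condition on node quantifiers.
\end{definition}

\begin{theorem}
\label{theo-MSOi}
The truth of hierarchical \MSOi{} sentences is decidable.
\end{theorem}

\subsection{\MSO{} and the $\mu$-calculus}

We first state the two classical results that we use.

\begin{theorem}[Rabin~\cite{Rab69}]
\label{theo-rabin}
Given $V$ and an \MSO{} sentence, one can decide whether the sentence
holds in $V^*$.
\end{theorem}

Formulas of the \emph{$\mu$-calculus} over labelling variables
$\bar f=(f_1,\dots,f_k)$ are given by
\[
 \alpha ::= (f_i{=}c) \mid Z \mid \alpha\vee\alpha \mid
 \alpha\wedge\alpha \mid \dia{v}\alpha \mid \mu Z.\alpha \mid
 \nu Z.\alpha ,
\]
where $c\in C_{f_i}$, $v\in V$ and $Z$ is a fixpoint variable. Given
labellings $\bar f$ and a map $\eta$ from fixpoint variables to subsets
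of $V^*$, the formula $\alpha$ denotes a set
$\sem{\alpha}(\bar f,\eta)\subseteq V^*$. Omitting the arguments,
$\sem{Z}=\eta(Z)$ and
\[
  \sem{f_i{=}c}=\{u : f_i(u)=c\},\quad
  \sem{\dia{v}\alpha}=\{u : uv\in\sem{\alpha}\}.
\]
The connectives denote union and intersection. The formulas
$\mu Z.\alpha$ and $\nu Z.\alpha$ denote the least and greatest fixed
points of the monotone map
$S\mapsto\sem{\alpha}(\bar f,\eta[Z\mapsto S])$. If $\alpha$ has no
free fixpoint variable, it is \emph{closed}. We then omit $\eta$, and
say that $\bar f$ \emph{satisfies} $\alpha$ if
$\epsilon\in\sem{\alpha}(\bar f)$.

\begin{theorem}[\cite{Rab69,Niw88,EJ91}]
\label{theo-mu}
From an \MSO{} formula whose free variables are among the labelling
variables $\bar f$, one can compute a closed $\mu$-calculus formula over
$\bar f$ that is satisfied by the same tuples of labellings of $V^*$,
and conversely.
\end{theorem}

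The forward direction is Rabin's translation of \MSO{} into tree
automata, followed by Niwi\'nski's translation of tree automata into
fixed-point terms (see also~\cite{Niw97}). The converse holds because
least and greatest fixed points are definable in \MSO.

\subsection{Translating hierarchical \MSOi{} to \MSO}

For $r:V\to V$, let $\bar f\circ r=(f_1\circ r,\dots,f_k\circ r)$.

\begin{lemma}[Substitution]
\label{lem-subst}
Given a map $r:V\to V$ and an \MSO{} formula $\theta(\bar f)$ without
free node variables, one can compute an \MSO{} formula
$\theta^r(\bar f)$ such that, for all labellings $\bar f$,
\[
  \theta^r(\bar f)\quad\text{iff}\quad\theta(\bar f\circ r).
\]
\end{lemma}

\begin{proof}
For a $\mu$-calculus formula $\alpha$, let $\alpha^r$ be the result of
replacing each modality $\dia{v}$ by $\dia{r(v)}$. Write $r^{-1}\eta$
for the map $Z\mapsto r^{-1}(\eta(Z))$. We show by induction on $\alpha$
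that, for all $\eta$,
\begin{equation}
\label{eq-mu}
  \sem{\alpha}(\bar f\circ r,\,r^{-1}\eta)
  = r^{-1}\bigl(\sem{\alpha^r}(\bar f,\eta)\bigr).
\end{equation}

For $f_i{=}c$ both sides are $\{u: f_i(r(u))=c\}$, and for $Z$ both are
$r^{-1}(\eta(Z))$. The cases $\vee$ and $\wedge$ hold because preimages
commute with unions and intersections.

For $\dia{v}\beta$, the induction hypothesis shows that $u$ belongs to
the left side iff $r(uv)\in\sem{\beta^r}(\bar f,\eta)$. Since
$r(uv)=r(u)r(v)$, this holds iff
$r(u)\in\sem{\dia{r(v)}\beta^r}(\bar f,\eta)$.

For $\mu Z.\beta$, consider the monotone maps
\begin{align*}
  F(S)&=\sem{\beta}(\bar f\circ r,(r^{-1}\eta)[Z\mapsto S]),\\
  F'(S)&=\sem{\beta^r}(\bar f,\eta[Z\mapsto S]).
\end{align*}
The induction hypothesis gives $F(r^{-1}(S))=r^{-1}(F'(S))$ for all $S$.
Let $S_\lambda$ and $S'_\lambda$ be the transfinite iterates of $F$ and
$F'$ from $\emptyset$, with unions at limits. As $r^{-1}$ preserves
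$\emptyset$ and arbitrary unions, $S_\lambda=r^{-1}(S'_\lambda)$ for
every ordinal $\lambda$. For large $\lambda$ the iterates are the least
fixed points, which gives~\eqref{eq-mu}. For $\nu Z.\beta$, start from
$V^*=r^{-1}(V^*)$ and use intersections.

Now use Theorem~\ref{theo-mu} to translate $\theta$ into a closed
formula $\alpha$, and to translate $\alpha^r$ back into an \MSO{}
formula $\theta^r$. By~\eqref{eq-mu} and $r(\epsilon)=\epsilon$, the
tuple $\bar f\circ r$ satisfies $\alpha$ iff $\bar f$ satisfies
$\alpha^r$.
\end{proof}

Node variables are usually removed by treating nodes as singleton sets.
Singletons are in general not uniform, so we describe a node by the
directions that lead to it.

\begin{lemma}[Pointers]
\label{lem-pointers}
From a hierarchical sentence one can compute a hierarchical sentence
with the same truth value in which no labelling quantifier lies in the
scope of a node quantifier.
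\end{lemma}

\begin{proof}
Let $\#\notin V$. A labelling $g:V^*\to V\cup\{\#\}$ defines a walk from
the root: at node $u$, stop if $g(u)=\#$, and otherwise move to
$u\cdot g(u)$. Say that $g$ \emph{points to} $y$ if the walk stops at
$y$. This is expressed by the following formula $\Pt(g,y)$:
\[
  g(y)=\#\ \wedge \bigwedge_{v\in V}\forall s\,\forall t.\,
  \bigl(t=sv\wedge t\preceq y\to g(s)=v\bigr).
\]
We use two facts.
\begin{enumerate}
\item[(a)] A labelling points to at most one node, because the walk is
deterministic.
\item[(b)] For every $\sim$, each node $v_0\dots v_{n-1}$ is pointed to
by a $\sim$-uniform labelling. Indeed, put $g(u)=v_{|u|}$ if $|u|<n$ and
$g(u)=\#$ otherwise. This value depends only on $|u|$.
\end{enumerate}

Take a fresh variable $g_y$, with values in $V\cup\{\#\}$, for each node
variable $y$. We rewrite each occurrence $\theta$ of a subformula of the
given sentence into a formula $\theta^\circ$. The rewriting commutes
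with $\neg$, $\vee$ and labelling quantifiers. For an atom $\beta$ with
node variables $y_1,\dots,y_k$, and for a node quantifier, put
\begin{align*}
 \beta^\circ &= \exists y_1\dots\exists y_k.\,
   \Bigl(\beta\wedge\bigwedge\nolimits_{i}\Pt(g_{y_i},y_i)\Bigr),\\
 (\exists y.\,\theta)^\circ &= \exists^{\sim}g_y.\,
   \bigl((\exists y.\,\Pt(g_y,y))\wedge\theta^\circ\bigr).
\end{align*}
Here $\sim$ is the annotation of the nearest labelling quantifier
enclosing this occurrence of $\exists y$ in the given sentence, or
$V\times V$ if there is none.

By induction, $\theta$ and $\theta^\circ$ have the same truth value
whenever $g_y$ points to $y$ for each free node variable $y$ of
$\theta$. For atoms this follows from~(a). For $\exists y$, a witness
$y$ yields a witness $g_y$ by~(b), and a witness $g_y$ yields as witness
the node to which it points. The other cases are immediate. So the truth
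value of the sentence is preserved.

Along each branch of the syntax tree, every new annotation repeats the
previous one, or is $V\times V$ if there is none. The new sentence is
therefore hierarchical. Its node quantifiers occur only within the
formulas $\beta^\circ$ and $\exists y.\,\Pt(g_y,y)$, and these contain
no labelling quantifier.
\end{proof}

\subsection{Proof of Theorem~\ref{theo-MSOi}}

By Lemma~\ref{lem-pointers} it suffices to treat hierarchical sentences
in which no restricted quantifier lies in the scope of a node
quantifier. We proceed by induction on the number of restricted
quantifiers. If there are none, Theorem~\ref{theo-rabin} applies.

Otherwise choose an innermost one, say
$\exists^{\sim}f.\,\theta(f,\bar g)$. Then $\theta$ is an \MSO{}
formula, and it has no free node variable because no node quantifier
encloses it. Each variable in $\bar g$ is bound by an enclosing
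quantifier, whose annotation contains $\sim$ because the sentence is
hierarchical. Hence, in the evaluation of the sentence, the variables
$\bar g$ take only $\sim$-uniform values.

Choose a representative in each $\sim$-class of $V$, and let $r$ send
each element of $V$ to the representative of its class. For words $u$
and $u'$ we have $r(u)\sim u$, and $u\sim u'$ implies $r(u)=r(u')$. Thus
$h\circ r=h$ for every $\sim$-uniform $h$, and $h\circ r$ is
$\sim$-uniform for every $h$. For $\sim$-uniform $\bar g$ we obtain
\begin{align*}
  \exists^{\sim}f.\,\theta(f,\bar g)
  &\iff \exists f.\,\theta(f\circ r,\bar g)\\
  &\iff \exists f.\,\theta(f\circ r,\bar g\circ r)\\
  &\iff \exists f.\,\theta^r(f,\bar g),
\end{align*}
where the last step is Lemma~\ref{lem-subst}.

We may therefore replace the chosen subformula by the \MSO{} formula
$\exists f.\,\theta^r$ without changing the truth value of the sentence.
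The only annotation in this formula is equality, which is contained in
every equivalence relation. So the new sentence is still hierarchical.
It has one restricted quantifier fewer, and still none in the scope of a
node quantifier. Every step is effective, and the theorem follows.
\hfill$\square$

\section{Model-checking hierarchical instances of \SLi}
\label{sec-mc}

It remains to transcribe Definition~\ref{def-semantics}. Let
$(\Phi,\game)$ be a hierarchical instance, and let $V$ be the set of
positions of $\game$. We regard each player and each strategy variable
as a labelling variable with values in $\Ac$. An assignment is then a
valuation of these variables, and a finite play is a node of $V^*$.

\head{Describing the game}
Let $\Last_v(y)$ be $\exists s.\,y=sv$. Let $\Step(y,z)$ be the
disjunction, over all $v\in V$ and $\mathbf c\in\Ac^{\Ag}$, of
\[
  \Last_v(y)\ \wedge\ z=y\cdot E(v,\mathbf c)\ \wedge
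  \bigwedge_{a\in\Ag}a(y)=\mathbf c_a .
\]
Let $\Out(y,z)$ be
\[
  y\preceq z\wedge\forall s.\,\bigl(y\preceq s\prec z\to
  \exists t.\,(\Step(s,t)\wedge t\preceq z)\bigr).
\]
Fix an assignment $\chi$ and a finite play $\rho$. Then $\Step(\rho,z)$
holds iff $z$ is the $\chi$-successor of $\rho$. Consequently
$\Out(\rho,z)$ holds iff $\rho\preceq z\preceq\out(\chi,\rho)$.

\head{Translating formulas}
For an \SLi{} formula $\varphi$ and a node variable $y$, define
$\tr_y(\varphi)$ as follows, with $z$ and $s$ fresh:
\begin{align*}
 \tr_y(p) &= \textstyle\bigvee_{v\,:\,p\in\ell(v)}\Last_v(y)\\
 \tr_y(\neg\varphi) &= \neg\tr_y(\varphi)\\
 \tr_y(\varphi\vee\psi) &= \tr_y(\varphi)\vee\tr_y(\psi)\\
 \tr_y(\Estrat{x}{o}\varphi) &= \exists^{\sim_o}x.\,\tr_y(\varphi)\\
 \tr_y((a,x)\varphi) &= \tr_y(\varphi)[x/a]\\
 \tr_y(\X\varphi) &= \exists z.\,
   \bigl(\Step(y,z)\wedge\tr_z(\varphi)\bigr)\\
 \tr_y(\varphi\until\psi) &= \exists z.\,
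   \bigl(\Out(y,z)\wedge\tr_z(\psi)\\
 &\qquad\quad\wedge\forall s.\,
   (y\preceq s\prec z\to\tr_s(\varphi))\bigr).
\end{align*}
An empty disjunction is false. The operation $[x/a]$ substitutes $x$ for
the free occurrences of $a$, after renaming bound variables to avoid
capture.

\begin{proposition}
\label{prop-translation}
For every formula $\varphi$, assignment $\chi$ and finite play $\rho$,
we have $\chi,\rho\models\varphi$ iff $\tr_y(\varphi)$ holds under
$\chi$ with $y=\rho$.
\end{proposition}

\begin{proof}
We use induction on $\varphi$. Propositions and Boolean connectives are
immediate. The quantifier $\exists^{\sim_o}x$ ranges over exactly the
$o$-strategies. Evaluating $\tr_y(\varphi)[x/a]$ under $\chi$ is the
same as evaluating $\tr_y(\varphi)$ under $\chi[a\mapsto\chi(x)]$. For
$\X$ and $\until$, the meanings of $\Step$ and $\Out$ make the clauses
above those of Definition~\ref{def-semantics}. The relevant values of
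$z$ and $s$ are nonempty prefixes of $\out(\chi,\rho)$, hence finite
plays, so the induction hypothesis applies to them.
\end{proof}

Since $\Phi$ is a sentence, every occurrence of a player in its
translation has been replaced by a strategy variable, and every strategy
variable is bound. So
\[
  \exists z\,\exists y.\,\bigl((\forall s.\,z\preceq s)\wedge
  y=zv_\iota\wedge\tr_y(\Phi)\bigr)
\]
is an \MSOi{} sentence. Its first two conjuncts force $z=\epsilon$ and
$y=v_\iota$. By Proposition~\ref{prop-translation}, it is true iff
$\game\models\Phi$.

\head{Preserving hierarchy}
The formulas $\Last_v$, $\Step$ and $\Out$ contain no labelling
quantifier. The labelling quantifiers of the sentence above are thus the
strategy quantifiers of $\Phi$, with the same nesting and the same
equivalence relations. So the sentence is hierarchical, and
Theorem~\ref{theo-MSOi} decides its truth. Theorem~\ref{theo-main}
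follows. \hfill$\square$

\section{Outlook}

The hierarchy served one purpose in the proof: it ensured that
$\bar g\circ r=\bar g$ for the parameters $\bar g$ of the quantifier
being eliminated. Of the temporal operators we used only that they are
definable with node quantifiers. Any other operator definable in this
way, such as a past-time operator, can be added by giving one more
clause for $\tr_y$.

Our procedure is non-elementary, like that of~\cite{BMMRV17}. We have
not tried to recover the exact bounds of~\cite{BMMRV21}, for which the
passages between \MSO{} and the $\mu$-calculus would have to be
controlled. It would also be interesting to know whether pointers
shorten the proofs for pushdown arenas~\cite{MMS20}.

\end{document}
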